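\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,dsfont,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Scaling limits of the adaptive contact process:\\ the optimal range of trait substitution, and clonal interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adaptive contact process on $(\Z/N\Z)^d$, the birth rate is inherited and mutates at each birth with probability of order $\delta_N$. Gonz\'alez Casanova, T\'obi\'as and Valesin proved convergence to a trait substitution sequence when $N^{-a}\le\delta_N\le N^{-d-1-\eps}$. We show that, when beneficial mutations are possible, this convergence holds if and only if $1/\m_N\ll\delta_NN^d\ll1/N$, where $\m_N$ is the mean extinction time of the initial type. We also find the limit at both ends of this range, in every dimension. At the lower end, the jump process is killed at a constant rate until its first jump. At the upper end, any number of types compete at once. The limit is then a spatial process in which mutants appear at Poissonian points and spread according to a triangular system of Hamilton--Jacobi equations. For bounded traits and mutation rates, the same process on $\R^d$ is the limit for all larger $\delta_N\to0$, and in infinite volume.
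\end{abstract}

\noindent\textit{MSC:} 60K35, 60F17, 92D15, 35F21.\\
\textit{Keywords:} adaptive contact process, trait substitution sequence, clonal interference, front propagation, metastability.

\section{Introduction}

The contact process \cite{H74} describes a population whose members die at rate one and colonize each empty neighboring site at rate $\lambda$. On $\Z^d$ it can survive exactly when $\lambda$ exceeds a critical value $\lambda_c$. In that case its lifetime on a torus of side $N$ is exponential in $N^d$ \cite{M93,M99}.

Gonz\'alez Casanova, T\'obi\'as and Valesin \cite{GTV} made the birth rate a heritable trait, which mutates at each birth with probability of order $\delta_N$. For a range of polynomially small $\delta_N$, they proved that the trait of the population converges to a Markov jump process. They expected their lower bound on $\delta_N$ to be far from sharp \cite[Remark 1.7]{GTV}. They also asked what happens when mutations are frequent enough for more than two types to be present together, and what happens in infinite volume \cite[Section 1.2, (a) and (b)]{GTV}.

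We answer these questions. Three time scales are involved: the time of order $N$ that a successful mutant needs to cross the torus, the time of order $(\delta_NN^d)^{-1}$ between mutations, and the extinction time. The jump process is the limit exactly when these scales are separated, in this order. When the first two are comparable, selective sweeps collide and overtake each other, and we obtain a spatial limit.

\subsection{Model and results}

Fix $\delta_N\in(0,1)$, a measurable function $b:(0,\infty)\to(0,\infty)$, and a probability kernel $K$ on $(0,\infty)$ with $K(\lambda,\{\lambda\})=0$. In the \emph{adaptive contact process} $(X_{N,t})_{t\ge0}$, each site of $\Z^d_N=(\Z/N\Z)^d$ is empty (state $0$) or holds an individual of some type $\lambda>0$. This individual dies at rate one and gives birth onto each empty neighbor at rate $\lambda$. With probability $\min(1,\delta_Nb(\lambda))$ the child is a mutant, with type drawn from $K(\lambda,\cdot)$. Otherwise it has type $\lambda$. The process does not explode \cite[Proposition 1.1]{GTV}. We start it from $X_{N,0}\equiv\lambda_0>\lambda_c$, and we write
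\[
\nu_N:=\delta_NN^d,\qquad\gamma_N:=\delta_NN^{d+1}.
\]
Let $\m_N(\lambda)$ be the mean extinction time of the contact process with rate $\lambda$ on $\Z^d_N$, started from full occupancy.

\medskip\noindent\textit{The trait substitution sequence.}
For $\lambda>\lambda_c$, let $\mu_\lambda$ be the upper stationary distribution on $\Z^d$. Define the number $R(\lambda)>0$ and the probability measure $\hat\mu_\lambda$ by
\[
R(\lambda)\,\hat\mu_\lambda(\dd\zeta)=\lambda\,(1-\zeta(o))\sum_{x\sim o}\zeta(x)\;\mu_\lambda(\dd\zeta),
\]
where $o$ is the origin. Start the dynamics without mutation on $\Z^d$ from one individual of type $\lambda'$ at $o$ and type $\lambda$ on a set $B\not\ni o$. Let $S(\lambda,\lambda';B)$ be the probability that type $\lambda'$ survives forever, and set
\[
\mathscr S(\lambda,\lambda'):=\one\{\lambda'>\lambda\}\int S(\lambda,\lambda';B)\,\hat\mu_\lambda(\dd B).
\]
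This is positive for $\lambda'>\lambda$ by \cite[Theorem 1.1]{MPV}. The process $(Z_t)$ starts at $\lambda_0$. In state $\lambda$ it makes attempts at rate $b(\lambda)R(\lambda)$. An attempt proposes a type $\lambda'$ with law $K(\lambda,\cdot)$, and the process jumps there with probability $\mathscr S(\lambda,\lambda')$.

Let $\tilde Z_{N,t}$ be the type of $X_{N,t/\nu_N}$ if exactly one type is present, $0$ if the torus is empty, and $*$ otherwise. Let $Z_{N,t}$ be the most recent value of $\tilde Z_N$ other than $*$. The main theorem of \cite{GTV} assumes that $Z$ is non-explosive, that $\delta_NN^{d+1+\eps}\to0$ for some $\eps>0$, and that $\delta_N\ge N^{-a}$ for some $a$ and all large $N$. It concludes that
\begin{align}
&Z_N\to Z\quad\text{in distribution, in the Skorokhod topology},\label{eq_b}\\
&\int_0^t\one\{\tilde Z_{N,s}=*\}\,\dd s\to0\quad\text{in probability, for each }t.\label{eq_a}
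\end{align}

\begin{theorem}[Optimal range]\label{thm_range}
Assume that $Z$ is non-explosive. If
\begin{equation}\label{eq_range}
\delta_NN^{d+1}\to0\qquad\text{and}\qquad\delta_NN^d\,\m_N(\lambda_0)\to\infty,
\end{equation}
then \eqref{eq_b} and \eqref{eq_a} hold. Conversely, if $K(\lambda_0,(\lambda_0,\infty))>0$, that is, if $Z$ is not constant, then \eqref{eq_b} implies \eqref{eq_range}.
\end{theorem}

To describe the two ends of this range, we need to know how one type invades another. We write $Q(x,r)$ for the ball of radius $r$ around $x$ in the sup norm $\|\cdot\|$, and $|\cdot|$ for the Euclidean norm.

\begin{proposition}[Planar fronts]\label{prop_planar}
For $\lambda'>\lambda>\lambda_c$ there is a Lipschitz function $v=v_{\lambda,\lambda'}$ from the unit sphere to $(0,\infty)$, non-increasing in $\lambda$, with the following property. Start the dynamics without mutation on $\Z^d$ from type $\lambda'$ on $\{y\cdot e\le0\}$ and type $\lambda$ elsewhere. For all $\eps,k>0$, with probability $1-O(t^{-k})$, at time $t$ all individuals of type $\lambda'$ in $Q(o,t^2)$ satisfy $y\cdot e\le(v(e)+\eps)t$, and all those of type $\lambda$ satisfy $y\cdot e\ge(v(e)-\eps)t$.
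\end{proposition}

\noindent\textit{The profile generated by a set of sources.}
Let $\T^d=(\R/\Z)^d$, and put
\[
H_{\lambda,\lambda'}(p):=|p|\,v_{\lambda,\lambda'}(p/|p|),\qquad H_{\lambda,\lambda'}(0):=0.
\]
We write $p\in D^+w(x)$ if $w(y)\le w(x)+p\cdot(y-x)+o(|y-x|)$ as $y\to x$.

A \emph{source} is a point of $\T^d\times\R$ together with a type larger than $\lambda_0$. Take finitely many sources, and let $\lambda_1<\dots<\lambda_n$ be their distinct types. Set $u_0\equiv-\infty$ and $Y^0\equiv\lambda_0$, and proceed recursively for $k=1,\dots,n$. Call a Lipschitz function $w:\T^d\to\R$ \emph{$k$-admissible} if $w(x)\le t$ for every source $(x,t)$ of type $\lambda_k$, and
\begin{equation}\label{eq_sub}
H_{\lambda,\lambda_k}(p)\le1\quad\text{for all }x\in\T^d\text{ and }p\in D^+w(x),\quad\text{where }\lambda=Y^{k-1}_{w(x)}(x).
\end{equation}
Let $u_k$ be the supremum of the $k$-admissible functions, and let
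\[
Y^k_t(x):=\max\{\lambda_j:\ j\le k,\ u_j(x)\le t\},\qquad x\in\T^d,\ t\in\R.
\]
We call $Y^n$ the \emph{profile} generated by the sources. Condition \eqref{eq_sub} says that $w$ is a viscosity subsolution of an eikonal equation. One should think of $u_k$ as the arrival time of a front that starts at the sources of type $\lambda_k$ and has normal velocity $v_{\lambda,\lambda_k}$ wherever the weaker types, left to themselves, would have put type $\lambda$.

Let $\kappa(\lambda,\lambda')\in(0,\infty)$ be $\max u_1$ when the initial type is $\lambda$ and the only source is $(0,0)$, with type $\lambda'$. For $d=1$ it equals $1/(2v_{\lambda,\lambda'}(1))$.

\begin{theorem}[Rare mutations]\label{thm_rare}
Assume that $Z$ is non-explosive, that $\gamma_N\to0$, and that $1/(\nu_N\m_N(\lambda_0))\to\theta\in[0,\infty)$. Let $Z^\theta$ be the process $Z$ with one extra transition, from $\lambda_0$ to the absorbing state $0$, at rate $\theta$. Then $Z_N\to Z^\theta$ in distribution in the Skorokhod topology. Jointly with this, for each $t>0$,
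\[
\frac1{\gamma_N}\int_0^t\one\{\tilde Z_{N,s}=*\}\,\dd s\;\longrightarrow\sum_{s\le t:\ Z^\theta_s>Z^\theta_{s-}}\kappa(Z^\theta_{s-},Z^\theta_s)\qquad\text{in distribution}.
\]
If instead $\nu_N\m_N(\lambda_0)\to0$, then $\P(Z_{N,t}=0)\to1$ for each $t>0$.
\end{theorem}

\noindent\textit{Description of the spatial limit.}
Fix $\gamma>0$. We construct attempts $(x_m,t_m)$ one at a time, with $t_0=0$. Given the first $m$ attempts, let $Y^{[m]}$ be the profile generated by the successful ones. Let $(x_{m+1},t_{m+1})$ be the first point after time $t_m$ of a Poisson process with intensity
\[
\gamma\,b(Y^{[m]}_t(x))\,R(Y^{[m]}_t(x))\,\dd x\,\dd t.
\]
If $\lambda$ is the value of $Y^{[m]}$ at this point, draw $\lambda'$ from $K(\lambda,\cdot)$. With probability $\mathscr S(\lambda,\lambda')$ the attempt is successful and becomes a source of type $\lambda'$. Set $Y_t:=Y^{[m]}_t$ for $t_m\le t<t_{m+1}$. We call $Y$ non-explosive if $t_m\to\infty$ almost surely. This holds whenever $b$ is bounded, because $R\le1$ \cite[Section 4.2]{GTV}.

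Let $Y_{N,t}(x)$ be the type of the individual of $X_{N,Nt}$ closest to $Nx$. Ties are broken by a fixed rule, and the value is $0$ if the torus is empty. Let $L^0$ denote the space of measurable functions with the topology of local convergence in measure.

\begin{theorem}[Interfering mutations]\label{thm_critical}
Assume that $\gamma_N\to\gamma\in(0,\infty)$ and that $Y$ is non-explosive. Then $Y$ has continuous paths in $L^0(\T^d)$, and $Y_N\to Y$ in distribution in the Skorokhod space $D([0,\infty),L^0(\T^d))$.
\end{theorem}

For $L>0$, take $\gamma=L^{d+1}$ and set $Y^{(L)}_t(x):=Y_{t/L}(x/L)$. This is the same model, with $\gamma=1$, on a torus of side $L$.

\begin{theorem}[Frequent mutations and infinite volume]\label{thm_frequent}
Assume that $\delta_N\to0$ and $\gamma_N\to\infty$. Assume also that $b$ is bounded, and that $K(\lambda,(0,\bar\lambda])=1$ for some $\bar\lambda\ge\lambda_0$ and all $\lambda\le\bar\lambda$. Put $n_N=\delta_N^{-1/(d+1)}$. For $x\in\R^d$, let $\hat Y_{N,t}(x)$ be the type of the individual closest to $n_Nx$ at time $n_Nt$.

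Then $\hat Y_N$ converges in distribution in $D([0,\infty),L^0(\R^d))$. On each bounded space-time box, the limit has the law of $Y^{(L)}$ for all large $L$. The same holds with $\Z^d$ in place of $\Z^d_N$.
\end{theorem}

\begin{remark}[The remaining hypotheses]
Non-explosion is used only to pass from the first $m$ mutations to all of them. Without it, the proofs give convergence up to the $m$-th mutation, for every $m$. Boundedness is assumed only in Theorem \ref{thm_frequent}, where it limits the speed at which information travels. We do not treat unbounded traits in that regime.
\end{remark}

\subsection{Discussion}

Trait substitution sequences were derived from a well-mixed individual-based model by Champagnat \cite{C06}. A well-mixed limit with interfering sweeps is obtained in \cite{HGSTW}. In space, interfering sweeps have been studied by heuristics and simulation \cite{MH11,OK14}, and through models in which mutants appear at Poisson points and grow deterministically \cite{FLS20}. Theorem \ref{thm_critical} derives a model of this kind from the particle system, with speeds that depend on the direction and on both competing types.

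The two-type contact process is due to Neuhauser \cite{N92}. Mountford, Barrios Pantoja and Valesin \cite{MPV} showed that the stronger type, if it survives, clears a linearly growing ball. This is our main input. For $d=1$, Alvarenga and Valesin \cite{AV26} proved that the interface has a speed and satisfies a central limit theorem.

The main obstacle to Theorem \ref{thm_critical} is that, with three or more types, the dynamics does not preserve the order of the types. In addition, for $d\ge2$ there are moving junctions where three types meet. We never analyze these junctions. Instead we use two comparisons with two-type processes. A given type spreads no faster than it would if all its competitors were replaced by the weakest one nearby. The types below a given level retreat at least as fast as the strongest of them nearby would retreat from that level. By induction on the types, the two bounds match up to an arbitrarily small shift in the times of the sources. The effect of this shift vanishes almost surely, because the mutation times have a density. No convexity of $H_{\lambda,\lambda'}$ is needed.

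Several tools come from elsewhere. The division into rounds and the marking of births follow \cite{GTV}. The proof of Proposition \ref{prop_planar} combines Kesten's martingale method \cite{K93} with approximate subadditivity, as Armstrong and Cardaliaguet \cite{AC18} do for Hamilton--Jacobi equations. The passage from planar fronts to general ones is in the spirit of \cite{BS98}, and uses standard viscosity techniques \cite{CIL}. Our proof of the exponential law for the extinction time follows \cite{M93}. Inequality \eqref{eq_power} is an analogue of the power inequality of \cite{GP97}.

\subsection{Organization of paper}

Section \ref{s_conv} states the auxiliary results and deduces the theorems from them. Section \ref{s_prelim} contains coupling estimates for one and two types. Section \ref{s_wait} treats the wait for a mutant, and Section \ref{s_spread} the spread of mutants. Deterministic properties of the profile are proved in the Appendix.

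\subsection{Notation}

All processes are built from one graphical construction, defined for all real times. Each site carries death marks at rate one. Each directed edge carries a Poisson process of arrows $(t,a)\in\R\times(0,\infty)$ of unit intensity. An individual of type $\lambda$ uses the arrows with $a\le\lambda$. We write $\zeta^A$ for the one-type process started from the set $A$, and $\zeta^1$ for the one started from full occupancy. We write $\eta^\lambda_t$ for the state at time $t$ of the rate $\lambda$ process started from full occupancy at time $t-\ell^2$. Here and below,
\[
\ell:=\lceil N^{1/100}\rceil,\qquad h:=\ell^7.
\]
A configuration is \emph{dense} if every box of radius $\ell$ contains an individual.

Suppose that all types are at most $\bar\lambda$, and let $M=M(\bar\lambda):=2d\mathrm e^2\bar\lambda$. Fix a site and a time interval of length $t$. The expected number of chains of $r$ usable arrows, at increasing times in the interval, that start at this site is at most
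\begin{equation}\label{eq_speed}
(2d\bar\lambda t)^r/r!\le\mathrm e^{-r}\qquad\text{for }r\ge Mt.
\end{equation}
The same holds for chains that end at the site. So ancestral lines, and discrepancies between coupled processes, travel at speed at most $M$. We use \eqref{eq_speed} to modify configurations far from a given box, and to transfer local statements between $\Z^d$ and tori.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in the sites, times and initial configurations involved. Polynomially many such events hold together w.o.p. Moreover, if a property of configurations on $\Z^d_N$ holds w.o.p.\ at each time of an interval of polynomial length, then it holds w.o.p.\ throughout the interval. Indeed, every state visited is seen on a time grid of mesh $N^{-k}$, except with probability $O(N^{C-k})$. Constants $c,C$ may depend on $d$ and on the finitely many types under consideration.

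\section{Convergence to the limiting processes}\label{s_conv}

\subsection{Auxiliary results}

\subsubsection{Waiting for a mutant}

\begin{proposition}\label{prop_meta}
Let $\zeta$ be the contact process on $\Z^d_N$ with rate $\lambda>\lambda_c$, started from a dense configuration, and let $\tau$ be its extinction time. Uniformly in the initial configuration:
\begin{itemize}
\item[(a)] w.o.p., $\zeta_t=\zeta^1_t$ for all $t\ge\ell^2$, and $\zeta^1_t$ is dense for all $t\le N^3$;
\item[(b)] $\sup_{t\ge2\ell^2}\P(t<\tau,\text{ and }\zeta_t\text{ is not dense or differs from }\eta^\lambda_t)\to0$;
\item[(c)] $\tau/\m_N(\lambda)$ converges in distribution to an exponential variable of mean one;
\item[(d)] $\m_N(\lambda')/\m_N(\lambda)\to\infty$ for every $\lambda'>\lambda$.
\end{itemize}
\end{proposition}

Next, take a time unit $a_N$ with $a_N/h\to\infty$ and $\nu_Na_N\to\gamma\in(0,\infty)$. Let $X$ be a process on $\Z^d_N$ whose births and deaths follow the graphical construction, with types in a fixed finite set. Mark each birth independently with probability $\delta_Nb(\lambda)$, where $\lambda$ is the type of the parent. Marks do not affect $X$.

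Let $B_{y,s}$ be the occupied set just before time $s$, shifted so that $y$ becomes the origin, and viewed as a subset of a centered box in $\Z^d$. Let $\Pi_N$ be the point process of the quadruples $(y/N,s/a_N,\lambda,B_{y,s})$ of the marked births. Its compensator is the measure $J_N[X]$ given by
\[
J_N[X](\Psi)=\delta_N\int_0^\infty\sum_{\substack{y\sim z:\\X_s(y)=0,\ X_s(z)\ne0}}X_s(z)\,b(X_s(z))\,\Psi\Big(\frac yN,\frac s{a_N},X_s(z),B_{y,s}\Big)\,\dd s.
\]
We give measures the vague topology.

\begin{proposition}\label{prop_marks}
\begin{itemize}
\item[(a)] For $\lambda>\lambda_c$, the measure $J_N[\lambda\eta^\lambda]$ converges in probability to
\[J^\lambda:=\gamma\,b(\lambda)R(\lambda)\;\dd x\otimes\dd t\otimes\delta_\lambda\otimes\hat\mu_\lambda.\]
\item[(b)] Let $W_N$ be a function of $X$ with values in a Polish space. If $(W_N,J_N[X])\to(W,J)$ in distribution, then $(W_N,\Pi_N)\to(W,\Pi)$ in distribution, where given $(W,J)$ the process $\Pi$ is Poisson with intensity $J$.
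\end{itemize}
\end{proposition}

Propositions \ref{prop_meta} and \ref{prop_marks} are proved in Sections \ref{s_prelim} and \ref{s_wait}.

\subsubsection{Competition}

\begin{proposition}\label{prop_fate}
Let $\lambda>\lambda_c$ and $\lambda'\ne\lambda$. Run the dynamics without mutation on $\Z^d_N$ from a dense configuration with type $\lambda'$ at $o$ and type $\lambda$ on $B$. Uniformly in $B$, type $\lambda'$ is present at time $h$ with probability $\one\{\lambda'>\lambda\}S(\lambda,\lambda';B)+o(1)$, and the main term is continuous in $B$ for the product topology. Moreover, w.o.p.:
\begin{itemize}
\item[(a)] the configuration at time $\ell^5$ is dense, and type $\lambda'$ is absent from it if $\lambda'<\lambda$;
\item[(b)] if type $\lambda'$ is present at time $h$, then at that time some box of radius $\ell^4$ with center in $Q(o,2Mh)$ contains no individual of type $\lambda$.
\end{itemize}
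\end{proposition}

Given a set of sources, let $u^\eps_k$ be defined as $u_k$, but with all sources of type $\lambda_k$ moved earlier in time by $\eps$. The other sources stay fixed. Call the set of sources \emph{stable} if $u^\eps_k\to u_k$ pointwise as $\eps\downarrow0$, for every $k$. Since $u_1^\eps=u_1-\eps$, a single source is stable.

\begin{lemma}\label{lem_profile}
Each $u_k$, $k\ge1$, is $k$-admissible, depends measurably on the sources, and has level sets of Lebesgue measure zero. If the number and the types of the sources are given, then Lebesgue-almost every placement of them is stable.
\end{lemma}

For the next statement, fix $m$ and a finite set of types $\mathcal L$. For each $N$, let $X$ start from a dense configuration of type $\lambda_0$. It evolves without mutation, except that at stopping times $0\le T_1<\dots<T_m$ the individual at a site $y_i$ changes to another type in $\mathcal L$. We call its former type the parent type.

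The $i$-th mutation is \emph{clean} if $X_{T_i}$ is dense, all other individuals in $Q(y_i,\sqrt N)$ have the parent type, and no further mutation occurs in the \emph{window} $[T_i,T_i+h]$. It is \emph{successful} if the mutant or one of its descendants is alive at time $T_i+h$.

Let $D_{N,m}$ list, for each $i\le m$, the point $(y_i/N,T_i/N)$, the two types, and whether the mutation is successful. Let $E_{N,\lambda}\subseteq\T^d\times[0,\infty)$ be the closure of $\{(y/N,t):X_{Nt}(y)=\lambda\}$, where unsuccessful mutants and their descendants are left out. We give closed sets the topology of Kuratowski convergence, which is compact and metrizable.

\begin{proposition}\label{prop_comp}
Suppose that all $m$ mutations are clean with probability tending to one, and that $(D_{N,m},(E_{N,\lambda})_\lambda)$ converges in distribution to $(D_m,(E_\lambda)_\lambda)$. Suppose that almost surely the times in $D_m$ are finite and distinct, and its successful mutations form a stable set of sources.
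\begin{itemize}
\item[(a)] With probability tending to one, $X_t$ is dense at all times $t\in[\ell^2,N^2]$ outside the windows. At such times in the $i$-th window, it is dense outside $Q(y_i,Mh)$.
\item[(b)] Let $\lambda_k$ and $u_k$ be those of the limiting sources. Almost surely, the sets $E_{\lambda_0},\dots,E_{\lambda_n}$ cover $\T^d\times[0,\infty)$, the other $E_\lambda$ are empty, and
\[
E_{\lambda_k}\subseteq\Big\{(x,t):\ u_k(x)\le t\le\min_{j>k}u_j(x)\Big\},\qquad0\le k\le n.
\]
\end{itemize}
\end{proposition}

Propositions \ref{prop_fate} and \ref{prop_comp} are proved in Section \ref{s_spread}, and Lemma \ref{lem_profile} in the Appendix.

In the proofs of Theorems \ref{thm_rare} and \ref{thm_critical}, we write $K(\lambda,\cdot)$ as the law of $\mathsf k(\lambda,U)$ with $U$ uniform. We use an independent uniform variable $U_i$ for the $i$-th mutation, and for the $i$-th attempt of the limit. We condition on $(U_i)$ throughout, and remove the conditioning at the end by dominated convergence. The first $m$ mutations then involve only a finite deterministic set of types.

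\subsection{Rare mutations}

\begin{proof}[Proof of Theorem \ref{thm_rare}]
Consider a round that starts from a dense configuration with a single type $\lambda\ge\lambda_0$. All estimates below are uniform in this configuration.

\emph{Stage 1.} Until the first mutation, the process is a contact process $\zeta$ with marked births. By Proposition \ref{prop_meta}(c) and (d), $\nu_N\tau$ converges in distribution to an exponential variable $\mathcal E$ of rate $\theta\one\{\lambda=\lambda_0\}$. Rate zero means $\mathcal E=\infty$.

Take $a_N=1/\nu_N$. By Proposition \ref{prop_meta}(b) and Fubini's theorem, for each $T$ the expected length of $\{s<\tau\wedge Ta_N:\zeta_s\ne\eta_s^\lambda\}$ is $o(a_N)$. Proposition \ref{prop_marks}(a) then shows that $(\nu_N\tau,J_N[\lambda\zeta])$ converges to $\mathcal E$ together with the restriction of $J^\lambda$ to $\{t<\mathcal E\}$.

By Proposition \ref{prop_marks}(b), in the limit extinction and mutation compete as independent exponential clocks, with rates $\theta\one\{\lambda=\lambda_0\}$ and $b(\lambda)R(\lambda)$. The occupied set seen by the mutant is asymptotically independent of the clocks and has law $\hat\mu_\lambda$. It is dense with probability tending to one. Indeed, by Proposition \ref{prop_meta}(b), the expected number of marks before time $Ta_N$ that occur while $\zeta$ is not dense tends to zero.

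\emph{Stage 2.} Let $\lambda'$ be the type of the mutant. For any fixed $C$, a further mutation occurs in the next $CN$ time units with probability $O(\gamma_N)$, so we may ignore mutations during this period. By Proposition \ref{prop_fate}, the mutant is successful with limiting probability $\mathscr S(\lambda,\lambda')$, independently of the clocks. An unsuccessful mutant disappears within time $h=o(N)$.

Apply Proposition \ref{prop_comp} along subsequences, with $m=1$, $T_1=0$, and $\lambda$ in place of $\lambda_0$. In case of success,
\[\{t<u_1(x)\}\subseteq E_\lambda\subseteq\{t\le u_1(x)\}.\]
So type $\lambda$ disappears after time $(\kappa(\lambda,\lambda')+o(1))N$. In either case, for $C$ large and with probability tending to one, the configuration at time $CN$ is dense and has a single type. The next round starts there.

Stage 2 takes rescaled time $C\gamma_N\to0$. By the strong Markov property, for each $m$ the waiting times and outcomes of the first $m$ rounds converge jointly to those of $Z^\theta$. The time that $\tilde Z_N$ spends in $*$ is $\gamma_N(\kappa(\lambda,\lambda')+o(1))$ in a successful round, and $o(\gamma_N)$ otherwise. A step function depends continuously, in the Skorokhod topology, on its values and its positive holding times. Finally, $Z^\theta$ makes finitely many attempts in bounded time, and almost surely none at a given time $t$. Letting $m\to\infty$ gives both convergences.

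If $\nu_N\m_N(\lambda_0)\to0$, then $\nu_N\tau\to0$ in probability. Also, the expected number of marks before extinction is at most $2d\lambda_0b(\lambda_0)\nu_N\m_N(\lambda_0)\to0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_range}]
Sufficiency is the case $\theta=0$ of Theorem \ref{thm_rare}. For necessity, assume \eqref{eq_b}. Note that $\P(Z_t>\lambda_0)=1-\mathrm e^{-ct}$ with $c>0$.

Suppose that $\gamma_N\ge\gamma>0$ along a subsequence, so that $t/\nu_N\le tN/\gamma$. Put $\varrho(\lambda)=2d\lambda b(\lambda)$. In rescaled time, the first mutation occurs at rate at most $\varrho(\lambda_0)$. If its type is $\lambda'$, the second occurs at rate at most $\varrho(\lambda_0)+\varrho(\lambda')$.

Assume that there is no second mutation by rescaled time $t$, and that $M(\lambda'\vee\lambda_0)t\le\gamma/8$. By \eqref{eq_speed}, w.o.p.\ the process then agrees with $\lambda_0\zeta^1$ at distance more than $N/4$ from the birthplace of the mutant. Since $\zeta^1$ is dense, type $\lambda_0$ stays present, and $Z_{N,t}=\lambda_0$. Therefore, along the subsequence,
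\[
\limsup_N\P(Z_{N,t}>\lambda_0)\le\varrho(\lambda_0)\,t\int\min\Big\{1,\ (\varrho(\lambda_0)+\varrho(\lambda'))t+\one\{M(\lambda'\vee\lambda_0)t>\gamma/8\}\Big\}K(\lambda_0,\dd\lambda').
\]
The right side is $o(t)$ as $t\downarrow0$, by dominated convergence. By \eqref{eq_b} and the portmanteau theorem, the left side is at least $1-\mathrm e^{-ct}$. This contradiction shows that $\gamma_N\to0$.

If the second condition in \eqref{eq_range} fails, then $\nu_N\m_N(\lambda_0)$ has a finite limit along a subsequence. By Theorem \ref{thm_rare}, along this subsequence the limiting law of $Z_{N,1}$ has an atom at $0$. This contradicts $Z_1\ge\lambda_0$.
\end{proof}

\subsection{Interfering mutations}

\begin{proof}[Proof of Theorem \ref{thm_critical}]
Let $X^{[m]}$ be the adaptive process with all mutations after the $m$-th suppressed. Let $D_{N,m}$ be the list of its mutations, and $D_m$ the corresponding list of the first $m$ attempts of $Y$. We prove by induction on $m$ that
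\begin{equation}\label{eq_induction}
D_{N,m}\to D_m\text{ in distribution, and }\P(\text{all mutations of }X^{[m]}\text{ are clean})\to1.
\end{equation}
This is trivial for $m=0$. Assume it for $m$.

The points $(x_i,t_i)_{i\le m}$ have a joint density, and the types and outcomes take finitely many values. So the sources are almost surely stable, by Lemma \ref{lem_profile}. Every subsequence has a further subsequence along which $W_N:=(D_{N,m},(E_{N,\lambda})_\lambda)$ converges in distribution. By Skorokhod's theorem we may assume that it converges almost surely.

Let $\Sigma$ be the union of the graphs of the $u_k$ and of the points $(x_i,t_i)$. It is a closed null set, and $Y^{[m]}$ is locally constant outside it. Unsuccessful mutant populations are confined to space-time distance $o(N)$ from their origin. Hence Proposition \ref{prop_comp} gives, for all $\eps$ and $T$, with probability tending to one,
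\begin{equation}\label{eq_follow}
X^{[m]}_{Nt}(y)\in\{0,Y^{[m]}_t(y/N)\}\quad\text{whenever }t\le T\text{ and }\operatorname{dist}((y/N,t),\Sigma)>\eps.
\end{equation}

Fix a time $s$. By Proposition \ref{prop_meta}(a) and \eqref{eq_speed}, the following holds w.o.p.\ for all $y$ and all types $\lambda\ge\lambda_0$ under consideration. If $X^{[m]}_{s-\ell^2}$ is dense and has only type $\lambda$ in $Q(y,\ell^3)$, and no mutation occurs in $[s-\ell^2,s]$, then $X^{[m]}_s=\lambda\eta^\lambda_s$ on $Q(y,\ell)$.

Take $a_N=N$. Birth rates are bounded, so the mass that $J_N[X^{[m]}]$ gives to the $\eps$-neighborhood of $\Sigma$, up to time $T$, vanishes as $N\to\infty$ and then $\eps\to0$. On the rest of space-time we use \eqref{eq_follow}, the previous paragraph, and Proposition \ref{prop_marks}(a). We obtain
\[
J_N[X^{[m]}]\to\sum_\lambda\one\{Y^{[m]}_t(x)=\lambda\}\,J^\lambda\qquad\text{in probability}.
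\]

The next mutation is the first marked birth of $X^{[m]}$ after $T_m$. By Proposition \ref{prop_marks}(b), its rescaled position and time, and its parent type $\lambda$, converge jointly with $W_N$ to those of the next attempt. The occupied set seen from it has limiting conditional law $\hat\mu_\lambda$. The limit point almost surely lies outside $\Sigma$, at a time strictly after $t_m$. So the mutations of $X^{[m+1]}$ are clean with probability tending to one, by \eqref{eq_follow} and Proposition \ref{prop_comp}(a).

By \eqref{eq_speed}, Proposition \ref{prop_fate} applies to a clean mutation. Since $S(\lambda,\lambda';\cdot)$ is continuous for $\lambda'>\lambda$, the limiting conditional probability of success is $\mathscr S(\lambda,\lambda')$. This proves \eqref{eq_induction} for $m+1$.

Now define $Y_N^{[m]}$ from $X^{[m]}$ as $Y_N$ is defined from $X_N$. By Propositions \ref{prop_meta}(a) and \ref{prop_comp}(a), with probability tending to one there is an individual within distance $o(N)$ of every site at all times up to $NT$. So by \eqref{eq_follow}, for all $t\le T$ the set where $Y^{[m]}_{N,t}\ne Y^{[m]}_t$ has measure at most
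\[
C\eps^d+\sum_{k\ge1}\operatorname{Leb}\{x:|u_k(x)-t|\le C\eps\}.
\]
The level sets of $u_k$ are null, so this bound tends to zero with $\eps$, uniformly in $t$. For the same reason $Y^{[m]}$ is continuous in $L^0$. Thus $Y^{[m]}_N\to Y^{[m]}$ in $L^0$, locally uniformly in time, in probability.

The same argument applies simultaneously to all $m'\le m$. Since $X^{[m']}=X^{[m]}$ before $T_{m'+1}$, we get $Y_t=Y_t^{[m]}$ in $L^0$ for $t\le t_m$. Also $X_N=X^{[m]}$ up to time $T_m$. As $t_m\to\infty$ almost surely, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frequent}]
Attach the randomness of the mutations to the arrows. Then \eqref{eq_speed} also controls discrepancies between adaptive processes, and it shows that the process on $\Z^d$ is well defined.

Fix $r,T>0$ and $L>2(r+MT+2)$. Consider the process with the same $\delta_N$ on the torus of side $N'=\lfloor Ln_N\rfloor$. Since $N/n_N\to\infty$, by \eqref{eq_speed} it can be coupled to agree with the process on $\Z^d_N$, or on $\Z^d$, in $Q(o,(r+1)n_N)\times[0,Tn_N]$, with probability tending to one.

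We have $\delta_N(N')^{d+1}\to L^{d+1}$, so Theorem \ref{thm_critical} applies on the smaller torus. There, closest individuals lie at distance $o(n_N)$. Hence $\hat Y_N$ converges in distribution to $Y^{(L)}$ on $[-r,r]^d\times[0,T]$. In particular, these laws do not depend on $L$ and are consistent in $r$ and $T$. Their projective limit is the required process.
\end{proof}

\section{Preliminaries on the classical and two-type contact process}\label{s_prelim}

\subsection{Classical contact process}

For $\lambda>\lambda_c$ there are $c_0,C>0$ such that, on $\Z^d$,
\begin{align}
&\P(\zeta^A\text{ dies out})\le\mathrm e^{-c_0|A|},\label{eq_die}\\
&\P(\zeta^{\{o\}}\text{ survives, and }\zeta^{\{o\}}_t\ne\zeta^1_t\text{ somewhere in }Q(o,c_0t))\le C\mathrm e^{-c_0t}.\label{eq_couple}
\end{align}
The first bound is \cite[Theorem I.2.30]{L99}. The second is the large deviation bound for the coupled region in \cite[Theorem 1.1]{GM14}, for a constant environment.

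\begin{lemma}\label{lem_local}
On $\Z^d_N$, if $\ell^2\le t\le\sqrt N$ and $|A\cap Q(x,c_0t)|\ge\sqrt\ell$, then w.o.p.\ $\zeta^A_t(x)=\zeta^1_t(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq_speed} we may work on $\Z^d$. By \eqref{eq_die}, w.o.p.\ $\zeta^{\{y\}}$ survives for some $y\in A\cap Q(x,c_0t)$. By \eqref{eq_couple} and a union bound over $y$, w.o.p.\ we then have $\zeta^A_t(x)\ge\zeta^{\{y\}}_t(x)=\zeta^1_t(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_meta}(a)]
A dense set satisfies the hypothesis of Lemma \ref{lem_local} for every $x$, with $t=\ell^2$. This gives the first assertion. By self-duality, \eqref{eq_die} and \eqref{eq_speed}, w.o.p.\ $\zeta^1$ is dense up to time $2\ell^2$. If it is dense at time $j\ell^2$, then w.o.p.\ it agrees from time $(j+1)\ell^2$ on with the process restarted from full occupancy at time $j\ell^2$. The latter is dense up to time $(j+2)\ell^2$. Induction on $j$ finishes the proof.
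\end{proof}

If all types of a process are at least $\lambda$, then its occupied set contains the rate $\lambda$ contact process started from the same occupied set. Consequently, without mutation,
\begin{equation}\label{eq_dense}
\text{if $X_0$ is dense and all its types exceed $\lambda_c$, then w.o.p.\ $X_t$ is dense for all $t\in[\ell^2,N^3]$.}
\end{equation}

\subsection{Two-type contact process}

We label two types by $1$ and $2$. We order the states by $1\prec0\prec2$, and configurations site by site.

\begin{lemma}[Merging types]\label{lem_merge}
Let $X$ evolve without mutation, and let $\cP$ be a set of types. Suppose that the types of $X_0$ in $\cP$ are at most $\alpha'$, and its other types are at least $\alpha$. Define $\bar X$ by giving label $2$ to the types in $\cP$ and label $1$ to the others. Let $\xi$ be a two-type process in which $1$ has rate $\alpha$ and $2$ has rate $\alpha'$. If $\bar X_0\preceq\xi_0$, then $\bar X_t\preceq\xi_t$ for all $t$.
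\end{lemma}

\begin{proof}
Death marks preserve the order. Say that an arrow carries the label of the individual at its tail if that individual can use it, and carries $0$ otherwise. Suppose that the order holds just before the arrow. If the arrow carries $2$ in $\bar X$, it carries $2$ in $\xi$. If it carries $1$ in $\xi$, it carries $1$ in $\bar X$. So the carried values are ordered. If the head of the arrow is in state $1$ in $\bar X$, or in state $2$ in $\xi$, the order there persists. Otherwise the head is empty in both processes, and it receives the carried values.
\end{proof}

No inequality between $\alpha$ and $\alpha'$ is assumed. In particular, the lemma shows that two-type processes preserve $\preceq$.

For the rest of this section, $1$ has rate $\lambda$ and $2$ has rate $\lambda'$, with $\lambda'>\lambda>\lambda_c$. We use two known results on $\Z^d$. The first is the invasion estimate of \cite{MPV}, in the quantitative form of \cite[Lemma 6.7]{GTV}. There are $\beta,r_0>0$ such that, if $r\ge r_0$ and $\xi_0\equiv2$ on $Q(o,r)$, then
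\begin{equation}\label{eq_cone}
\P(\text{for all }t,\ \xi_t\text{ has no 1 in }Q(o,2\beta t))\ge1-\mathrm e^{-\sqrt r}.
\end{equation}
We only need the error to decay faster than any power of $r$. For the second, let $S_r(B)$ be the probability that the $2$'s are alive at time $\sqrt r$, for the process restricted to $Q(o,r)$ and started from a $2$ at $o$ and $1$'s on $B\cap Q(o,r)$. By \cite[Lemma 5.6]{GTV},
\begin{equation}\label{eq_box}
\sup_B|S_r(B)-S(\lambda,\lambda';B)|\to0\qquad\text{as }r\to\infty.
\end{equation}

The next lemma turns a separation in space into an exact ordering.

\begin{lemma}\label{lem_order}
Let $\xi_0$ and $\xi'_0$ be dense configurations on $\Z^d_N$. Suppose that every $2$ of $\xi_0$ is at distance more than $\ell^3$ from every $1$ of $\xi_0'$. Then w.o.p.\ $\xi_t\preceq\xi'_t$ for all $t\ge\ell^2$.

If the hypotheses hold only inside a box $Q(z,r)$ of $\Z^d_N$ or $\Z^d$, with $h\le r\le N/4$, then w.o.p.\ $\xi_t\preceq\xi'_t$ on $Q(z,r/2)$ for $\ell^2\le t\le r/(2M)$.
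\end{lemma}

\begin{proof}
Fix $x$. The box $Q(x,\ell^3/2)$ contains no $2$ of $\xi_0$, or it contains no $1$ of $\xi'_0$. In the first case, by \eqref{eq_speed} and Proposition \ref{prop_meta}(a), w.o.p.\ $\xi_{\ell^2}(x)$ is the same as for the process started from all $1$'s, which is minimal. In the second case, w.o.p.\ $\xi'_{\ell^2}(x)$ is the same as for the process started from all $2$'s, which is maximal. So $\xi_{\ell^2}\preceq\xi'_{\ell^2}$ w.o.p., and the order persists.

For the local statement, reset $\xi_0$ to $1$ and $\xi'_0$ to $2$ outside the box, and use \eqref{eq_speed}.
\end{proof}

Call a site $x$ \emph{clear} if $Q(x,\ell^4)$ contains no $1$.

\begin{lemma}\label{lem_growth}
Let $\xi_0$ be dense on $\Z^d_N$. Then w.o.p.:
\begin{itemize}
\item[(a)] if $x$ is clear at time $0$, then all sites of $Q(x,\beta t)$ are clear at time $t$, for all $t\in[\ell^5,N^2]$;
\item[(b)] at time $h$, every $2$ is within distance $Mh$ of a clear site.
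\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem_order}, from time $\ell^2$ on the process dominates the one started from $2$'s on $Q(x,\ell)$ and $1$'s elsewhere. By \eqref{eq_cone} and \eqref{eq_speed}, w.o.p.\ all sites of $Q(x,\beta t+1)$ are clear at each time $t\in[\ell^5,2\ell^5]$. Now iterate at the multiples of $\ell^5$, using \eqref{eq_dense}.

(b) Whatever the rest of the configuration, a $2$ at a site $y$ fills $Q(y,r_0)$ with $2$'s in unit time with probability bounded below. By \eqref{eq_cone} and \eqref{eq_speed}, $y$ is therefore clear $\ell^5$ time units later with probability at least some $c>0$.

Fix $x$. At each time $j\ell^5$ with $0\le j<\ell^2-1$, make such a trial from a $2$ in $Q(x,Mh)$, if there is one. By \eqref{eq_speed}, w.o.p., if $\xi_h(x)=2$ then all the trials take place. The probability that they all take place and fail is at most $(1-c)^{\ell^2-1}$. After a success, the site is still clear at time $h$, by (a).
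\end{proof}

\section{Waiting for a mutant}\label{s_wait}

\subsection{The time scale of extinction}

\begin{proof}[Proof of Proposition \ref{prop_meta}(b)]
We first show that
\begin{equation}\label{eq_recover}
\sup_A\P(\zeta^A_{N^2}\text{ is neither empty nor dense})\to0.
\end{equation}
Call $x$ rich if $Q(x,\ell^2)$ contains at least $\sqrt\ell$ individuals. By \eqref{eq_couple}, \eqref{eq_speed} and part (a), an occupied site is rich $\ell^3$ time units later with probability bounded below. Suppose that $x$ is rich. By Lemma \ref{lem_local}, $\ell^3$ time units later the process agrees w.o.p.\ on $Q(x,\ell^2+1)$ with the process restarted from full occupancy, which is dense. All sites of $Q(x,1)$ are then rich. After $N$ such steps all sites are rich, and one step later the configuration is dense.

So each period of length $(N+2)\ell^3$ that starts from a nonempty configuration ends in a dense one with probability bounded below. The number of periods in $[0,N^2/2]$ tends to infinity. After one success the configuration is w.o.p.\ dense at time $N^2$, by (a). This proves \eqref{eq_recover}.

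Use (a) for $t\le N^2$, and apply \eqref{eq_recover} at time $t-N^2$ otherwise. This gives
\begin{equation}\label{eq_alltimes}
\sup_{t\ge\ell^2}\P(\zeta_t\text{ is neither empty nor dense})\to0.
\end{equation}
Finally, if $\zeta_{t-\ell^2}$ is dense, then $\zeta_t=\eta^\lambda_t$ w.o.p.\ by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_meta}(c)]
By (a), w.o.p.\ $\tau$ equals the extinction time of $\zeta^1$, which exceeds $N^3$. Let $G_N(t)=\P(\zeta^1_t\ne\varnothing)$. Monotonicity gives the upper bound, and \eqref{eq_alltimes} together with (a) gives the lower bound, in
\[
G_N(s)G_N(t)-o(1)\le G_N(s+t)\le G_N(s)G_N(t),
\]
uniformly in $s$ and $t$. Choose $s_N$ with $G_N(s_N)=\mathrm e^{-1}$. Then $G_N(ts_N)\to\mathrm e^{-t}$ for rational $t$, and hence for all $t$. Since $G_N(ts_N)\le\mathrm e^{-\lfloor t\rfloor}$, we also get $\m_N(\lambda)/s_N\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_meta}(d)]
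Let $q_t(A)=\P(\zeta^A_t=\varnothing)$ for rate $\lambda$, and let $q'_t(A)$ be the same probability for rate $\lambda'$. Put $k=\lambda'/\lambda$. We claim that for some $p>1$ not depending on $N$,
\begin{equation}\label{eq_power}
q'_t(A)\le q_{1+kt}(A)^p\qquad\text{for all }t\ge0\text{ and all }A.
\end{equation}
For $t\ge1$ we have $q_t(\{x\})\ge(1-\mathrm e^{-1})\mathrm e^{-2d\lambda}=:1/C_0$. By Harris' inequality, $q_t(A\cup\{x\})\ge q_t(A)/C_0$. So a death multiplies $q_t$ by a factor $r\in[1,C_0]$, and a birth multiplies it by a factor $r\le1$.

Choose $p>1$ with $pC_0^{p-1}=k$. Then $r^p-1\le k(r-1)$ for a death, and $\lambda'(r^p-1)\le k\lambda(r-1)$ for a birth. Writing $\mathcal G_\lambda$ for the generator and summing over the transitions, we get
\[
\frac{\mathcal G_{\lambda'}(q_t^p)}{q_t^p}\le k\,\frac{\mathcal G_\lambda q_t}{q_t}=k\,\frac{\partial_tq_t}{q_t},\qquad t\ge1.
\]
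Hence $f_t:=q^p_{1+kt/p}$ satisfies $\partial_tf_t\ge\mathcal G_{\lambda'}f_t$ and $f_0\ge q'_0$. It follows that $q_t'\le f_t$. This gives \eqref{eq_power}, since $q_t$ increases in $t$.

By monotonicity, $\m_N(\lambda)/\m_N(\lambda')\le1$. Suppose that this ratio tends to $a>0$ along a subsequence. Take $A=\Z^d_N$ and $t=s\,\m_N(\lambda)$ in \eqref{eq_power}. By (c), we get $1-\mathrm e^{-as}\le(1-\mathrm e^{-ks})^p$ for all $s>0$. This fails for small $s$.
\end{proof}

\subsection{Poisson convergence}

\begin{proof}[Proof of Proposition \ref{prop_marks}]
(a) It suffices to test against $\varphi(x,t)f(B)$, with $\varphi$ continuous and compactly supported, and $f$ local. The process $\eta^\lambda$ is stationary in space and time. By \eqref{eq_speed} and the definition of $\mu_\lambda$, its law at a fixed time converges locally to $\mu_\lambda$. By \eqref{eq_speed} again, the covariance of local functions of $\eta_s^\lambda$ at distance more than $\ell^3$ tends to zero uniformly. So for each $t$, with $s=ta_N$,
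\[
N^{-d}\sum_y\varphi(y/N,t)\,f(B_{y,s})\,\lambda(1-\eta_s^\lambda(y))\sum_{z\sim y}\eta_s^\lambda(z)\;\longrightarrow\;R(\lambda)\int f\,\dd\hat\mu_\lambda\int\varphi(x,t)\,\dd x
\]
in $L^2$. The left side is bounded. Integrate in $t$ and multiply by $b(\lambda)\nu_Na_N$.

(b) Let $I_N$ be the measure that puts mass $\delta_Nb(\lambda)$ on the quadruple of each birth. Let $\Psi$ be continuous with compact support. Then $I_N(\Psi)-J_N[X](\Psi)$ is the terminal value of a martingale. Its jumps have size $O(\delta_N)$ and occur at rate $O(N^d)$, during a time $O(a_N)$. So its variance is $O(\delta_N^2N^da_N)=O(\delta_N)$, which tends to zero. Hence $(W_N,I_N)\to(W,J)$ in distribution. For $\Psi\ge0$, independence of the marks gives
\[
\E[\mathrm e^{-\Pi_N(\Psi)}\mid X]=\exp\{-(1+O(\delta_N))\,I_N(1-\mathrm e^{-\Psi})\}.
\]
The result follows from the convergence of Laplace functionals.
\end{proof}

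\section{Spread of mutants}\label{s_spread}

\subsection{Early fate of a mutant}

\begin{proof}[Proof of Proposition \ref{prop_fate}]
Let $\lambda'>\lambda$. By \eqref{eq_speed}, type $\lambda'$ is present at time $h$ with probability $S_{h^2}(B)+o(1)$. By \eqref{eq_box}, this is $S(\lambda,\lambda';B)+o(1)$. Moreover $S(\lambda,\lambda';\cdot)$ is continuous, as a uniform limit of local functions. Part (a) follows from \eqref{eq_dense}. Part (b) follows from Lemma \ref{lem_growth}(b), since w.o.p.\ type $\lambda'$ stays in $Q(o,Mh)$ until time $h$.

Let $\lambda'<\lambda$. By Lemma \ref{lem_merge}, raising $\lambda'$ enlarges the mutant population and reduces the resident one. So we may assume that $\lambda_c<\lambda'<\lambda$. Give label $2$ to the resident. All sites outside $Q(o,\ell^4)$ are clear at time $0$. By Lemma \ref{lem_growth}(a), w.o.p.\ all sites are clear at time $\ell^5$. The mutant is then extinct, and the resident is dense by \eqref{eq_dense}.
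\end{proof}

\subsection{Planar fronts in $\Z^d$}

Let $1$ have rate $\lambda$ and $2$ have rate $\lambda'$, with $\lambda'>\lambda>\lambda_c$. Call a configuration on $\Z^d_N$ \emph{regular} if it is dense, has a clear site, and has a clear site within distance $Mh$ of each of its $2$'s. Define
\[
\sigma:=\min\{jh:\ j\ge1,\ o\text{ is clear at time }jh\},\qquad F(\xi):=\E_\xi[\sigma\wedge N^2].
\]

\begin{lemma}[Concentration]\label{lem_conc}
If $\xi_0$ is regular, then w.o.p.\ $|\sigma-F(\xi_0)|\le N^{2/3}$.
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be regular, and suppose that each $2$ of $\xi$ is within distance $2Mh$ of a $2$ of $\xi'$. We claim that
\begin{equation}\label{eq_lip}
F(\xi')\le F(\xi)+Ch.
\end{equation}
Run the process from $\xi'$ for time $s=\lceil3M/\beta\rceil h$. By Lemma \ref{lem_growth}(a) and \eqref{eq_dense}, w.o.p.\ $\xi'_s$ is dense and every site holding a $2$ of $\xi$ is clear in $\xi'_s$. Now run processes from $\xi$ and from $\xi'_s$ with one graphical construction. By Lemma \ref{lem_order}, w.o.p.\ the second dominates the first from time $\ell^2$ on. The origin is then clear in the second whenever it is clear in the first. This proves \eqref{eq_lip}.

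Let $j_*=\lceil N/(\beta h)\rceil$. By Lemma \ref{lem_growth} and \eqref{eq_dense}, w.o.p.\ $\sigma\le j_*h$, and $\xi_{jh}$ is regular for all $j\le j_*$. Moreover, w.o.p.\ each $2$ of $\xi_{(j+1)h}$ is within $Mh$ of a $2$ of $\xi_{jh}$, by \eqref{eq_speed}. Conversely, each $2$ of $\xi_{jh}$ is within $Mh$ of a clear site. That site is still clear at time $(j+1)h$, and so it then has a $2$ within distance $\ell$. Applying \eqref{eq_lip} in both directions gives
\[|F(\xi_{(j+1)h})-F(\xi_{jh})|\le Ch\qquad\text{w.o.p.}\]

Let $\mathcal M_j$ be the conditional expectation of $\sigma\wedge N^2$ given the process up to time $jh$. Suppose that $\xi_{jh}$ is regular and $j\le j_*$. If $\sigma>jh$, the Markov property gives $\mathcal M_j=jh+F(\xi_{jh})+O(1)$. If $\sigma=jh$, then $\mathcal M_j=jh$, and $F(\xi_{jh})=h+O(1)$ because the origin is w.o.p.\ clear again $h$ time units later. After time $\sigma$ the martingale is constant.

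So its increments are at most $Ch$ w.o.p., and always at most $N^2$. For each $p\ge2$ their $L^p$ norms are therefore $O(h)$. The inequalities of Burkholder and Minkowski give
\[
\|\mathcal M_{j_*}-\mathcal M_0\|_{L^p}\le C_p\,h\sqrt{j_*}=O(N^{0.6}).
\]
Since $\mathcal M_0=F(\xi_0)$, and $\mathcal M_{j_*}=\sigma$ w.o.p., Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_planar}]
Fix $e$. For an integer $r$, let $\xi^r$ be the process on $\Z^d$ started from $2$'s on $\{y\cdot e\le-r\}$ and $1$'s elsewhere. Take $N=\lceil r^{1.1}\rceil$, restrict $\xi^r_0$ to a centered box of side $N$, and regard it as a configuration $\xi$ on $\Z^d_N$. Its $2$'s fill a convex set that contains a box of radius $cN$. So each $2$ is within $C\ell^4$ of a clear site, and $\xi$ is regular for large $r$.

Put $g(r):=F(\xi)$. By Lemma \ref{lem_growth}(a), $g(r)\le Cr$. At time $\sigma$ there is w.o.p.\ a $2$ in $Q(o,\ell)$, so $g(r)\ge r/C$ by \eqref{eq_speed}. The constants do not depend on $e$.

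If a $2$ is in $Q(o,\sqrt r)$ at a time $t\le r^{1.05}$, then w.o.p.\ some site of $Q(o,\sqrt r+2Mh)$ was clear at the preceding multiple of $h$. Hence $\sigma\le t+C\sqrt r$. On the other hand, from time $\sigma+C\sqrt r$ on, the box $Q(o,\sqrt r)$ has no $1$. We apply Lemma \ref{lem_conc}, note that $N^{2/3}=o(r^{3/4})$, and return to $\Z^d$ by \eqref{eq_speed}. We find that w.o.p.
\begin{equation}\label{eq_sharp}
\xi^r_t\text{ has, in }Q(o,\sqrt r),\quad
\begin{cases}\text{no 2}&\text{for }t\le g(r)-r^{3/4},\\ \text{no 1}&\text{for }g(r)+r^{3/4}\le t\le r^{1.05}.\end{cases}
\end{equation}

Let $r\le s\le2r$, and put $t'=g(r)+r^{3/4}$ and $t''=g(s)+s^{3/4}$. If $y\cdot e\le-s$, then $\xi^{r+s}_0$ dominates the translate of $\xi_0^r$ by $y$. So w.o.p., for all such $y\in Q(o,r^2)$, the configuration $\xi^{r+s}_{t'}$ has no $1$ in $Q(y,\sqrt r)$. Thus, in $Q(o,N/4)$, its $1$'s are at distance more than $\ell^3$ from the $2$'s of $\xi_0^s$. Also, at any given time $\xi^{r+s}$ is w.o.p.\ dense in this box, by duality and \eqref{eq_die}.

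The local form of Lemma \ref{lem_order}, together with \eqref{eq_sharp} for $s$, now shows that w.o.p.\ $\xi^{r+s}_{t'+t''}$ has no $1$ in $Q(o,\sqrt s)$. Being dense, it has a $2$ there. Comparing with \eqref{eq_sharp} for $r+s$, we obtain, for large $r$,
\[
g(r+s)\le g(r)+g(s)+3(r+s)^{3/4}.
\]
The theorem of de Bruijn and Erd\H os \cite{dBE} (see also \cite[Section 4]{FR}) states that $g(r)/r$ converges if $g(r+s)\le g(r)+g(s)+f(r+s)$ for all large $r\le s\le2r$, where $f\ge0$ is non-decreasing and $\sum f(r)/r^2<\infty$. So $v(e):=\lim r/g(r)$ exists, and it lies in $[1/C,C]$.

Now start from $2$'s on $\{y\cdot e\le0\}$, and let $\eps<v(e)$. Seen from a site with $y\cdot e>(v(e)+\eps)t$, this configuration is dominated by $\xi^r_0$ with $r=\lfloor(v(e)+\eps)t\rfloor$. Seen from a site with $y\cdot e<(v(e)-\eps)t$, it dominates $\xi^r_0$ with $r=\lceil(v(e)-\eps)t\rceil$. The stated estimate follows from \eqref{eq_sharp} and a union bound.

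Monotonicity in $\lambda$ follows from Lemma \ref{lem_merge}. Finally, inside a box $Q(o,C_1t)$ the half-space $\{y\cdot e'\le0\}$ is contained in $\{y\cdot e\le C_1\sqrt d\,|e-e'|t\}$. For $C_1$ large, monotonicity and \eqref{eq_speed} give $v(e')\,e\cdot e'\le v(e)+C|e-e'|$. As $v$ is bounded, it is Lipschitz.
\end{proof}

\subsection{Competition of many types in $\Z^d_N$}

For distinct $\alpha,\alpha'>\lambda_c$, define the signed speed
\[
V_{\alpha,\alpha'}(e):=\begin{cases}v_{\alpha,\alpha'}(e)&\text{if }\alpha<\alpha',\\-v_{\alpha',\alpha}(-e)&\text{if }\alpha>\alpha'.\end{cases}
\]
It is the velocity, in direction $e$, of the boundary of a half-space $\{y\cdot e\le a\}$ of type $\alpha'$ whose complement has type $\alpha$.

\begin{lemma}\label{lem_half}
Fix distinct $\alpha,\alpha'>\lambda_c$, a set of types $\cP$, a point $z\in\T^d$, a unit vector $e$, and numbers $a\in\R$, $\eps>0$ and $0<s<1/(32M)$. Let $X$ evolve without mutation from a dense configuration. Suppose that, at time $0$ and in $Q(Nz,8MsN)$:
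\begin{itemize}
\item the types in $\cP$ are at most $\alpha'$, and the other types are at least $\alpha$;
\item the individuals with type in $\cP$ lie in $\{(y/N-z)\cdot e\le a\}$.
\end{itemize}
Then w.o.p., at time $sN$ and in $Q(Nz,2MsN)$, the individuals with type in $\cP$ lie in
\[\{(y/N-z)\cdot e\le a+V_{\alpha,\alpha'}(e)s+\eps\}.\]
\end{lemma}

\begin{proof}
By \eqref{eq_speed} and Lemma \ref{lem_merge}, we may give type $\alpha'$ to the individuals with type in $\cP$, and type $\alpha$ to all others. Let $X'$ start from type $\alpha'$ on $\{(y/N-z)\cdot e\le a+\eps/2\}$ and type $\alpha$ elsewhere. In the larger box, the individuals of type $\alpha'$ in $X_0$ are at distance at least $cN$ from those of type $\alpha$ in $X'_0$.

Apply the local form of Lemma \ref{lem_order}, to the pair $(X,X')$ if $\alpha<\alpha'$ and to $(X',X)$ otherwise. At time $sN$ and in the smaller box, it shows that each site with type $\alpha'$ in $X$ also has type $\alpha'$ in $X'$. By \eqref{eq_speed} we may run $X'$ on $\Z^d$, where Proposition \ref{prop_planar} applies.
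\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_comp}]
\emph{Step 1: proof of (a).} By \eqref{eq_speed}, during the window of a clean mutation the process agrees in $Q(y_i,\sqrt N/2)$ with a process as in Proposition \ref{prop_fate}. Outside $Q(y_i,Mh)$, it agrees with the process in which this mutation is suppressed.

We claim that at time $T_i+\ell^5$ the configuration is dense and all its types are at least $\lambda_0$. Argue by induction on $i$. The process with the $i$-th mutation suppressed is dense during the window, from time $\ell^2$ on. This follows from \eqref{eq_dense}, applied at time $T_{i-1}+\ell^5$, or at time $0$ if $i=1$. Near $y_i$ we use Proposition \ref{prop_fate}(a). This proves the claim, and (a) follows from \eqref{eq_dense}. We also see that every successful mutant is stronger than its parent.

\medskip
We turn to (b). By Skorokhod's theorem, we may assume that the convergence is almost sure. We will use countably many w.o.p.\ statements: those of Step 1, the bound \eqref{eq_speed}, Proposition \ref{prop_fate}(b), and Lemmas \ref{lem_growth}(a) and \ref{lem_half}. The two lemmas are applied at the times $T_i+h$ and at the rational multiples of $N$. They are applied for all choices of types in $\mathcal L$, with the other parameters in countable dense sets. They describe $X$ until its next mutation. Pass to a subsequence and use the Borel--Cantelli lemma. Then almost surely, for all large $N$, the mutations are clean and any given one of these statements holds. We fix such a realization.

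The sets $E_\lambda$ cover $\T^d\times[0,\infty)$ by (a). By their definition, only $E_{\lambda_0},\dots,E_{\lambda_n}$ can be nonempty. Write $E_k=E_{\lambda_k}$ and $E_{<k}=\bigcup_{j<k}E_j$. It remains to prove, for $1\le k\le n$,
\[
(\mathrm A_k)\quad E_{<k}\subseteq\{t\le u_k(x)\},\qquad\qquad(\mathrm B_k)\quad E_k\subseteq\{t\ge u_k(x)\}.
\]

\emph{Step 2: a local speed bound.} Let $k\ge1$. Consider either of the following two cases:
\begin{itemize}
\item $\cP=\{\lambda_0,\dots,\lambda_{k-1}\}$, $E=E_{<k}$, and $(x,t)\in E$ with $t>0$;
\item $\cP=\{\lambda_k\}$, $E=E_k$, and $(x,t)\in E$ is not a source of type $\lambda_k$.
\end{itemize}
Take individuals with type in $\cP$, counted in the sets $E_{N,\lambda}$, whose rescaled positions converge to $(x,t)$. Their ancestral lines move at speed at most $M$. Along these lines the type changes only at successful mutations, where it increases. In particular, $t>0$ in the second case too. In both cases, for all small $s>0$,
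\begin{equation}\label{eq_anc}
\text{their ancestors at time $N(t-s)$ have type in $\cP$ and lie in $Q(Nx,MsN+o(N))$.}
\end{equation}

Let $\alpha\ne\alpha'$ be among $\lambda_0,\dots,\lambda_n$. Assume that each $\lambda$ with $(x,t)\in E_\lambda$ satisfies $\lambda\le\alpha'$ if $\lambda\in\cP$, and $\lambda\ge\alpha$ otherwise. Assume also that, for some unit vector $e$ and some $\rho\in\R$, as $s\downarrow0$,
\begin{equation}\label{eq_behind}
(y,t-s)\in E,\quad\|y-x\|\le9Ms\qquad\Longrightarrow\qquad(y-x)\cdot e\le-\rho s+o(s).
\end{equation}
We claim that
\begin{equation}\label{eq_tangent}
\rho\le V_{\alpha,\alpha'}(e).
\end{equation}

Fix a small $\eps>0$. Take $s$ so small that the error in \eqref{eq_behind} is less than $\eps s$, that $[t-2s,t)$ contains no mutation time, and that each $E_\lambda$ not containing $(x,t)$ avoids $Q(x,9Ms)\times[t-2s,t]$.

The set $E$ is closed. So for a rational $t'$ close enough to $t-s$, its points at time $t'$ in $Q(x,9Ms)$ satisfy $(y-x)\cdot e<-\rho s+\eps s$. By Kuratowski convergence, for large $N$ the same holds for the rescaled positions of the individuals with type in $\cP$ at time $Nt'$.

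Apply Lemma \ref{lem_half} at time $Nt'$. Take its center, direction and duration from our countable sets, very close to $x$, $e$ and $(1-\eps)s$. Its conclusion applies to the ancestors in \eqref{eq_anc}, which at the final time are within rescaled distance $2M\eps s$ of $x$. Since $V_{\alpha,\alpha'}$ is continuous, we obtain
\[0\le-\rho s+V_{\alpha,\alpha'}(e)s+C\eps s.\]
Letting $\eps\to0$ proves \eqref{eq_tangent}.

\medskip
We now prove $(\mathrm A_k)$ and $(\mathrm B_k)$, assuming both for all $1\le j<k$.

\emph{Step 3: proof of $(\mathrm A_k)$.} Call the types $\lambda_0,\dots,\lambda_{k-1}$ weak, and let $\beta$ be the constant of Lemma \ref{lem_growth} for the pair $(\lambda_{k-1},\lambda_k)$. Suppose that $(x,t)\notin E_{<k}$, or that $(x,t)$ is a source of type $\lambda_k$. We claim that
\begin{equation}\label{eq_macrocone}
E_{<k}\cap\{(y,t'):\|y-x\|<\beta(t'-t)\}=\varnothing.
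\end{equation}
Indeed, there is a box of radius $\ell^4$ near $Nx$ that contains no weak individual. In the first case this is so at time $Nq$, for any rational $q>t$ close enough to $t$. In the second case it is so at the end of the window, by Proposition \ref{prop_fate}(b).

By Lemmas \ref{lem_merge} and \ref{lem_growth}(a), the box free of weak individuals grows at speed $\beta$ until the next mutation. Across a window its radius decreases by at most $Mh=o(N)$. This is because unsuccessful mutants are gone at the end of the window, and successful weak mutants have weak parents. The growth then resumes. This proves \eqref{eq_macrocone}.

Let $w(x):=\sup\{t:(x,t)\in E_{<k}\}$. Since $\T^d\times\{0\}\subseteq E_0$, we have $w\ge0$. By \eqref{eq_macrocone}, $w$ is finite and Lipschitz, and $w(x)\le t$ at each source $(x,t)$ of type $\lambda_k$.

We check \eqref{eq_sub}. Let $p\in D^+w(x)$ be nonzero, and put $t=w(x)$. Then $(x,t)\in E_{<k}$. Also $t>0$, since $x$ is not a minimum point of $w$. Let $\alpha'=Y^{k-1}_t(x)$ and $\alpha=\lambda_k$. If $j<k$ and $(x,t)\in E_j$, then $u_j(x)\le t$ by $(\mathrm B_j)$, so $\lambda_j\le\alpha'$.

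If $(y,t-s)\in E_{<k}$ and $\|y-x\|\le9Ms$, then
\[t-s\le w(y)\le t+p\cdot(y-x)+o(s).\]
This is \eqref{eq_behind} with $e=-p/|p|$ and $\rho=-1/|p|$. By \eqref{eq_tangent}, $-1/|p|\le-v_{\alpha',\lambda_k}(p/|p|)$, that is, $H_{\alpha',\lambda_k}(p)\le1$. So $w$ is $k$-admissible, and $w\le u_k$.

\medskip
\emph{Step 4: proof of $(\mathrm B_k)$.} Fix $\eps>0$, and now let $w=u_k^\eps$. By stability, it suffices to show that $E_k\subseteq\{t\ge w(x)\}$. For $\vartheta<1$ and $\Lambda>0$, set
\[
\tilde w(y):=\max_x\{\vartheta w(x)-\Lambda|x-y|^2\}.
\]
Any maximizer $x$ satisfies $|x-y|\le C/\Lambda$. So we can take $\vartheta$ close to one and $\Lambda$ large, so that for all $y$, all maximizers $x$, and $1\le j<k$,
\begin{equation}\label{eq_close}
|\tilde w(y)-w(y)|<\eps/4,\qquad|\tilde w(y)-w(x)|<\eps/4,\qquad|u_j(y)-u_j(x)|<\eps/4.
\end{equation}

We show that the compact set $\{(y,t)\in E_k:t\le\tilde w(y)+\eps/2\}$ is empty. By \eqref{eq_close}, this is enough. Suppose not, and take a point $(y,t)$ of this set with minimal $t$. It is not a source of type $\lambda_k$, since at such a source $t\ge w(y)+\eps$. By \eqref{eq_anc}, it is a limit of earlier points of $E_k$. Minimality therefore forces
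\[t=\tilde w(y)+\eps/2.\]

Let $x$ be a maximizer for $y$. Put $p=2\Lambda(x-y)$ and $\lambda_j=Y^{k-1}_{w(x)}(x)$. Then $p/\vartheta\in D^+w(x)$. Since $w$ satisfies \eqref{eq_sub} by Lemma \ref{lem_profile},
\begin{equation}\label{eq_upper}
H_{\lambda_j,\lambda_k}(p)\le\vartheta<1.
\end{equation}

If $j\ge1$, then \eqref{eq_close} gives
\[u_j(y)<u_j(x)+\eps/4\le w(x)+\eps/4<t.\]
So, by $(\mathrm A_j)$, each $\lambda$ with $(y,t)\in E_\lambda$ is at least $\lambda_j$. For $j=0$ this is trivial.

Next, if $(y',t-s)\in E_k$ with $s>0$, then minimality of $t$ gives
\[
t-s>\tilde w(y')+\eps/2\ge\vartheta w(x)-\Lambda|x-y'|^2+\eps/2=t+p\cdot(y'-y)-\Lambda|y'-y|^2.
\]
Hence $p\cdot(y'-y)\le-s+O(s^2)$ when $\|y'-y\|\le9Ms$. Such points $y'$ exist by \eqref{eq_anc}, so $p\ne0$. Thus \eqref{eq_behind} holds at $(y,t)$, with $e=p/|p|$ and $\rho=1/|p|$. Apply \eqref{eq_tangent} with $\cP=\{\lambda_k\}$, $\alpha=\lambda_j$ and $\alpha'=\lambda_k$. It gives $H_{\lambda_j,\lambda_k}(p)\ge1$, which contradicts \eqref{eq_upper}.
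\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_profile}]
We argue by induction on $k$, so $u_1,\dots,u_{k-1}$ are Lipschitz.

\emph{Admissibility.} The constant equal to the earliest time of a source of type $\lambda_k$ is $k$-admissible. The finitely many speed functions involved are bounded below. So, by \eqref{eq_sub} and Rademacher's theorem, all $k$-admissible functions share one Lipschitz constant. They are bounded above at the sources, and the maximum of two of them is again $k$-admissible. Hence $u_k$ is a uniform limit of $k$-admissible functions.

Admissibility is preserved under uniform limits $w_i\to w$. Indeed, if $p\in D^+w(x)$, then by the standard perturbation argument \cite{CIL} there are $x_i\to x$ and $p_i\to p$ with $p_i\in D^+w_i(x_i)$. By continuity of $u_1,\dots,u_{k-1}$, for large $i$ we have
\[Y^{k-1}_{w_i(x_i)}(x_i)\le Y^{k-1}_{w(x)}(x).\]
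Since $H_{\lambda,\lambda_k}(p)$ is non-increasing in $\lambda$ and continuous in $p$, condition \eqref{eq_sub} passes to the limit. So $u_k$ is $k$-admissible.

\emph{Measurability.} The same argument works if the sources also converge, and if $u_1,\dots,u_{k-1}$ and the speed functions converge uniformly. So $u_k(x)$ is an upper semicontinuous function of these data. The speeds are Borel functions of the rates, being limits of the quantities $r/g(r)$. Measurability follows by induction.

\emph{Level sets.} The gradient of a Lipschitz function vanishes almost everywhere on each level set. So it suffices to rule out $\nabla u_k(x)=0$ at a point $x$ that is not the position of a source. Suppose that it holds. Choose $c>0$ such that $H_{\lambda_j,\lambda_k}(p)\le1$ for all $j<k$ and $|p|\le c$. For small $r$, the ball $\{|y-x|\le r\}$ contains no position of a source, and the function
\[\phi(y)=u_k(x)+c(r/2-|y-x|)\]
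is strictly less than $u_k$ on its boundary. Replacing $u_k$ by $\max(u_k,\phi)$ in the ball gives a $k$-admissible function that exceeds $u_k$ at $x$. This is impossible.

\emph{Stability.} Shift the times of all sources of type $\lambda_k$ by $s\in\R$. This does not change $Y^{k-1}$, so $u_k$ is non-decreasing in $s$. Hence $s\mapsto\int u_k(x)\,\dd x$ is continuous outside a countable set. The functions $u_k$ are monotone in $s$ and share one Lipschitz constant. So at each continuity point, $u_k^\eps\to u_k$ everywhere.

The measurable set of placements where this convergence fails therefore meets every line in the direction of the shift in a countable set. By Fubini's theorem it is null. Take the union over $k$.
\end{proof}

\end{document}
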